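# A Dependence Theorem for Modules over Free Group Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an analog of the Louder–Wilton dependence theorem, and of its uniform version, for modules over the group algebra of a free group over any field $K$. We deduce that the primitivity rank $\pi(w)$ of a non-power word $w$ is the least number of generators of a non-projective ideal in the group algebra of the one-relator group defined by $w$. We show that the stable $K$-primitivity rank of $w$ exceeds $1$ exactly when $\pi(w)\ge3$, and that over a finite field it is determined by the decay of irreducible characters under word measures. The degree one case of the theorem gives the equality $\pi_K=\pi$ conjectured by Ernst-West, Puder and Seidel.

## 1 Introduction

We fix a field $K$, a free group $\mathbf F$ with a finite basis $B$, and a cyclically reduced word $1\ne w\in\mathbf F$ of length $m$ that is not a proper power. We write $A=K[\mathbf F]$. Modules and ideals are right modules and right ideals. The **primitivity rank** $\pi(w)$ of Puder [Pud14] is the least rank of a subgroup of $\mathbf F$ that contains $w$ as a non-primitive element. It is at least $2$, and it is $\infty$ when $w$ is primitive.

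Our main result, Theorem 1.5, bounds from below, in terms of $\pi(w)$, the complexity of a module on which $w$ has a large invariant subspace. Using it, we

- improve the gap theorem for the stable $K$-primitivity rank in every degree, and find all the words for which that gap is attained;
- find the least number of generators of a non-projective ideal, for the group algebra of every torsion-free one-relator group;
- and bound the expected values of a family of irreducible characters under word measures, whose exact decay rate we compute.

### The stable $K$-primitivity rank

Suppose that a core graph $\Delta$ carries $d$ closed paths reading $w$, and cannot be simplified relative to them. Wise's $w$-cycle conjecture, proved in [HW16] and [LW17], says that $-\chi(\Delta)\ge d$. The dependence theorem of Louder and Wilton [LW22] improves this to $-\chi(\Delta)\ge d+\pi(w)-2$. When $\pi(w)\ge3$, they later showed that $-\chi(\Delta)/d$ is bounded away from $1$ [LW24].

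Replacing graphs by $A$-modules leads to the invariants $s\pi_{K,d}(w)$ and $s\pi_K(w)=\inf_d s\pi_{K,d}(w)$ (Definition 1.4), which come from [PS23, Appendix]. Shomroni [Sho26a, Sho26b] proved the module version $s\pi_K(w)\ge1$ of Wise's conjecture, relying on a forthcoming theorem of Ernst-West and Puder. We prove the module versions of the two stronger theorems, and we do not use that forthcoming work.

Following [EPS24], let $\pi_K(w)$ be the least rank of a proper ideal of $A$ that contains $w-1$, but not as a member of a basis.

**Theorem 1.1.**

(a) For every $d\ge1$ we have $s\pi_{K,d}(w)\ge1+\frac{\pi(w)-2}{d}$. For $d=1$ this is an equality, and $\pi_K(w)=\pi(w)$.

(b) If $\pi(w)=2$, then $s\pi_K(w)=1$. If $\pi(w)\ge3$, then $s\pi_K(w)\ge1+(4m)^{-3m}$.

For finite fields, Ernst-West, Puder and Seidel [EPS24] proved $\pi_K\le\pi$ and conjectured equality. The stronger bound $\pi(w)-1$ in every degree is false already for graphs [TaS26].

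### One-relator group algebras

By Cohn [Coh64] and Lewin [Lew69], every submodule of a free $A$-module is free, of a well-defined rank. Avramidi and Delzant [AD23] showed that ideals with few generators remain free for groups acting on hyperbolic spaces with large displacement. Avramidi [Avr21] suggested that for the surface group of genus $g$ the threshold is $2g$ generators. For arbitrary one-relator groups, Jaikin-Zapirain and Linton [JL23] proved that finitely generated ideals are finitely presented in characteristic $0$. We find the exact threshold for projectivity.

**Theorem 1.2.** Let $G=\mathbf F/\langle\langle w\rangle\rangle$. Every submodule of a free $K[G]$-module that is generated by fewer than $\pi(w)$ elements is stably free. If $\pi(w)<\infty$, then $K[G]$ has a non-projective ideal with $\pi(w)$ generators.

In particular, the ring $K[G]$ determines $\pi(w)$. Applied to augmentation ideals of subgroups, and combined with [Dun79], the theorem recovers the result of [LW22] that subgroups of $G$ with fewer than $\pi(w)$ generators are free. We do not know whether "stably free" can be replaced by "free".

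### Word measures

Let $G_n=\mathrm{GL}_n(\mathbb F_q[T]/(T^2))$, and fix a non-trivial additive character $\psi$ of $\mathbb F_q$. For $n\ge2d$, let $\mathcal X_{n,d}$ be the conjugacy class of $n\times n$ matrices $P$ over $\mathbb F_q$ of rank $d$ with $P^2=0$. For $X\in M_n(\mathbb F_q)$ and $g\in\mathrm{GL}_n(\mathbb F_q)$, put
$$\xi_{n,d}\big((1+TX)g\big)=\sum_{P\in\mathcal X_{n,d},\ Pg=gP}\psi(\operatorname{tr}PX).$$
By Mackey's description of the representations of a semidirect product, $\xi_{n,d}$ is an irreducible character of $G_n$. Its degree is $|\mathcal X_{n,d}|=\Theta(q^{2dn})$.

**Theorem 1.3.** Let $K=\mathbb F_q$, let $w$ be non-primitive, and let $\alpha\in\operatorname{Hom}(\mathbf F,G_n)$ be uniformly random. For fixed $q$ and $d$, as $n\to\infty$,
$$\mathbb E\big[\xi_{n,d}(\alpha(w))\big]=\Theta\big(\xi_{n,d}(1)^{-s\pi_{K,d}(w)}\big).$$

Thus $s\pi_{\mathbb F_q,d}$ and $s\pi_{\mathbb F_q}$ are profinite invariants of words. By Theorem 1.1, the expectation is $O(q^{-2n(d+\pi(w)-2)})$.

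### The dependence theorem for modules

We use the following consequences of the Cohn–Lewin theorem.

- The functors $\operatorname{Tor}_2^A$ and $\operatorname{Ext}^2_A$ vanish.
- Finitely generated submodules of finitely presented modules are finitely presented.
- The **Euler characteristic** $\chi(A^l/J)=l-\operatorname{rk}J$ is well defined and additive on finitely presented modules.

A module is **algebraic** if it has no non-zero free quotient. Splitting off a free quotient of maximal rank, we can write every finitely generated module $M$ as $M^{\rm alg}\oplus A^f$ with $M^{\rm alg}$ algebraic.

Let $W_0$ be a $K[\langle w\rangle]$-module of dimension $d\ge1$, and let $W=W_0\otimes_{K[\langle w\rangle]}A$. Then $\chi(W)=0$.

**Definition 1.4.** A submodule $M\le W$ is **essential** if

- (E1) $M$ is algebraic;
- (E2) $M\cap W_0=0$;
- (E3) $M$ is not contained in $W_0'A$ for any proper $w$-invariant subspace $W_0'<W_0$.

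The number $s\pi_{K,d}(w)$ is the infimum of $\chi(M)/d=-\chi(W/M)/d$ over all $W_0$ of dimension $d$ and all essential $M\le W$.

This is the definition in [Sho26a], stated in terms of the kernel of $W\to W/M$.

**Theorem 1.5.** Every essential $M\le W$ is finitely generated, and

(a) $\chi(M)\ge d+\pi(w)-2$;

(b) $\chi(M)\ge\big(1+(4m)^{-3m}\big)d$ if $\pi(w)\ge3$.

For graphs, the proof of the dependence theorem collapses the $d$ paths to a single one. In terms of modules, this uses the augmentation map of a permutation module, and a general module has no such map. We replace it by generic functionals, chosen separately at each vertex of a suitable graph. This splits the problem into a part of rank $1$, which contributes $\pi(w)-1$, and a part of rank $d-1$, which should contribute $d-1$. The second contribution can fail. However, each module has a dual, and a count of leading terms shows that the failure cannot occur for both.

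Several ingredients come from earlier work. Stackings are due to Louder and Wilton [LW17], and summing marginal ranks along a stacking is the method of [Sho26a]. The generic splitting is a linear form of Dilworth truncation, and related partitions appear in [Sho26b]. Our duality is a local counterpart of the duality in [SEP25]. Unfolding at cut vertices goes back to Whitehead; see [Wil18, LW24].

### Overview of the paper

In Section 2 we deduce Theorems 1.1 and 1.2 from Theorem 1.5. Section 3 proves Theorem 1.5 and does not depend on Section 2. In Section 4 we prove Theorem 1.3.

## 2 Applications of the Dependence Theorem

Put $\omega=w-1$, and write $I_H$ for the augmentation ideal of $K[H]$. A module over a subgroup is a direct summand of the restriction of the module it induces. Hence a non-projective module induces a non-projective module.

### 2.1 The stable $K$-primitivity rank

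**Lemma 2.1.** Let $H\le\mathbf F$ be finitely generated and contain $w$ as a non-primitive element, and let $\bar H=H/\langle\langle w\rangle\rangle$. Then $I_{\bar H}$ is not a projective $K[\bar H]$-module, and $I_H/\omega K[H]$ is not a projective $K[H]$-module.

*Proof.* The group $\bar H$ is torsion-free because $w$ is not a proper power, and it is not free because $w$ is not primitive [LS77, Section II.5]. By Dunwoody's theorem [Dun79], a torsion-free group whose augmentation ideal over $K$ is projective is free. This gives the first claim. The second follows from $(I_H/\omega K[H])\otimes_{K[H]}K[\bar H]\cong I_{\bar H}$. ∎

*Proof of Theorem 1.1 assuming Theorem 1.5.* The lower bounds on $s\pi_{K,d}$ and $s\pi_K$ are Theorem 1.5.

Let $I$ be a proper ideal of finite rank containing $\omega$, and let $M=I/\omega A\le A/\omega A$. Then $\omega$ belongs to a basis of $I$ if and only if $M$ is free. If $M$ is not free, then $M^{\rm alg}$ is essential, with $d=1$. Therefore
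$$\pi(w)-1\le s\pi_{K,1}(w)\le\chi(M^{\rm alg})\le\operatorname{rk}I-1.$$
If $\pi(w)<\infty$, take $H$ as in Lemma 2.1 of rank $\pi(w)$, and let $I=I_HA$. Then $M$ is not free and $\operatorname{rk}I=\pi(w)$. This proves the equalities in (a). For $\pi(w)=2$ they give $s\pi_K(w)\le1$, which completes (b). ∎

### 2.2 One-relator group algebras

Let $R=K[G]=A/A\omega A$. We assume that $\pi(w)<\infty$, since otherwise $G$ is free. By Lewin and Lewin [LL78], $R$ embeds in a division ring $\mathcal D$. For a finitely presented $A$-module $Q$, put
$$\beta(Q)=\dim_{\mathcal D}\operatorname{Tor}_1^A(Q,\mathcal D)=\dim_{\mathcal D}(Q\otimes_A\mathcal D)-\chi(Q).$$

**Lemma 2.2.** Let $Q$ be finitely presented, and let $W_0\le Q$ be a subspace of dimension $d$ that is fixed pointwise by $w$. If $\beta(Q)<d+\pi(w)-2$, then the kernel $M$ of the natural map $W\to Q$ is free.

*Proof.* For $U\le W_0$, write $U\otimes A$ for the submodule of $W$ that it generates, and $UA$ for the submodule of $Q$. Call $U\ne0$ *heavy* if $UA\cap W_0=U$ and $-\chi(UA)\ge\dim U+\pi(w)-2$.

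We first show, without the assumption on $\beta(Q)$, that a heavy subspace exists whenever $M$ is not free. The module $M$ is finitely generated, and $M^{\rm alg}\ne0$. Choose $U'$ minimal with $M^{\rm alg}\le U'\otimes A$. Then $M^{\rm alg}$ is essential in $U'\otimes A$, so $\chi(M^{\rm alg})\ge\dim U'+\pi(w)-2$.

Let $U=U'A\cap W_0$, so that $UA=U'A$. The kernel of $U\otimes A\to UA$ has the form $M^{\rm alg}\oplus A^f$. This kernel maps onto $(U/U')\otimes A$, and $M^{\rm alg}$ maps to zero. The module $(U/U')\otimes A$ has a trivial quotient of dimension $\dim U/U'$, so $f\ge\dim U/U'$. Since $-\chi(UA)=\chi(M^{\rm alg})+f$, the subspace $U$ is heavy.

Now suppose that $M$ is not free, and let $U$ be a maximal heavy subspace. Put $\bar Q=Q/UA$ and $\bar W=(W_0/U)\otimes A$. By additivity of $\chi$, the preimage of a heavy subspace of $W_0/U\le\bar Q$ would be heavy. Hence the kernel of $\bar W\to\bar Q$ is free, and so
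$$\mathcal D^{\,d-\dim U}\cong\operatorname{Tor}_1(\bar W,\mathcal D)\longrightarrow\operatorname{Tor}_1(\bar Q,\mathcal D)$$
is injective. As $W\to\bar W$ splits, this map factors through $\operatorname{Tor}_1(Q,\mathcal D)$. The kernel of $\operatorname{Tor}_1(Q,\mathcal D)\to\operatorname{Tor}_1(\bar Q,\mathcal D)$ has dimension $\beta(UA)\ge-\chi(UA)$. Thus $\beta(Q)\ge d+\pi(w)-2$, a contradiction. ∎

*Proof of Theorem 1.2 assuming Theorem 1.5.* Let $0\ne I\le R^k$ have $n<\pi(w)$ generators, and let $X=R^k/I$. Call a finitely presented $A$-module $Q$ a *lift* if $Q\otimes_AR\cong X$. Lifting the generators of $I$ to $A^k$ gives a lift with $\beta\le n-1$. Let $Q_0=A^l/J_0$ be a lift with minimal $\beta$, so that $\beta(Q_0)\le\pi(w)-2$. It suffices to show that $J_0\otimes R\to R^l$ is injective, because then $I$ is stably free by Schanuel's lemma.

Otherwise, some $y\in J_0$ is non-zero in $J_0\otimes R$ and has the form $y=\sum_jp_j\omega a_j$, with $p_j\in A^l$ and $a_j\in A$. Let $J=J_0+\sum_jp_j\omega A$. Then $Q=A^l/J$ is a lift, in which $w$ fixes the images of the $p_j$. After a $K$-linear change of the $p_j$, we may assume that $p_1,\dots,p_d$ are linearly independent in $Q$, and that the other $p_j$ lie in $J$.

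For $j>d$, the element $p_j\omega$ vanishes in $J\otimes R$. So the map
$$(J_0\otimes R)\oplus R^d\to J\otimes R$$
that extends the natural one by $e_j\mapsto p_j\omega$ is onto, and it kills $(y,-a_1,\dots,-a_d)\ne0$. Tensoring with $\mathcal D$ gives $\operatorname{rk}J<\operatorname{rk}J_0+d$, that is,
$$\beta(Q)-d<\beta(Q_0).$$

By Lemma 2.2, the map $W=(A/\omega A)^d\to Q$ defined by $p_1,\dots,p_d$ has a free kernel. Hence
$$\operatorname{Ext}^1(Q,A)\to\operatorname{Ext}^1(W,A)=(A/A\omega)^d$$
is onto. This means that there is a homomorphism $\rho\colon J\to A^d$ with $\rho(p_j\omega)\equiv e_j$ modulo $A^d\omega$ for $j\le d$.

Let $Q_1$ be the cokernel of the injection $J\to A^l\oplus A^d$ given by $z\mapsto(z,\rho(z))$. Over $R$ this map sends $p_j\omega$ to $(0,e_j)$, so $Q_1$ is a lift. But $\beta(Q_1)=\beta(Q)-d<\beta(Q_0)$, a contradiction.

For the last claim, by [LW22, Section 6] there is a subgroup $H$ as in Lemma 2.1, of rank $\pi(w)$, for which $\bar H$ embeds in $G$. The ideal $I_{\bar H}R$ is induced from $I_{\bar H}$, so it is not projective. ∎

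## 3 The Dependence Theorem and its Proof

### Graded subspaces

Let $\Gamma$ be the cycle reading $w$, viewed as the core of the Schreier graph of $\langle w\rangle\backslash\mathbf F$. Let $V$ and $E$ be its sets of vertices and edges. The edges are directed by their labels in $B$, with source and target maps $\mathfrak s,\mathfrak t$. For $i\in E$, let $\sigma_i=1$ if $w$ crosses $i$ forwards, and $\sigma_i=-1$ otherwise.

A **local system** of rank $d$ consists of a $d$-dimensional space $L_c$ for every $c\in V\sqcup E$, and isomorphisms $L_i\to L_{\mathfrak s(i)}$ and $L_i\to L_{\mathfrak t(i)}$ for every $i\in E$. We write $L_S=\bigoplus_{c\in S}L_c$, and we denote the resulting maps $L_E\to L_V$ also by $\mathfrak s,\mathfrak t$.

The module $W$ defines a local system with $L_V\le W$. At the vertex $\langle w\rangle g$ take $W_0g$. For an edge $i$ labeled $x$, take a copy of $L_{\mathfrak s(i)}$, with $\mathfrak sy=y$ and $\mathfrak ty=yx$.

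By a **partition** we mean a partition $\mathcal P$ of $E$ in which the edges of each block have a common label. The coarsest one is denoted by $\mathcal P_0$. Gluing the edges in each block of $\mathcal P$ turns $\Gamma$ into a graph $\Sigma_{\mathcal P}$, whose vertices we view as subsets of $V$.

Each block $e$ has two **ends**, which are the sets $\mathfrak s(e)$ and $\mathfrak t(e)$. They count as two ends even if they coincide as sets. As $w$ is cyclically reduced, each end is in bijection with $e$, and every $j\in V$ lies in exactly two ends. The **link** of a vertex $v$ of $\Sigma_{\mathcal P}$ is the graph whose vertices are the ends contained in $v$ and whose edges are the elements of $v$. It is connected and has no loops.

A subspace $N\le L_E$ is **graded** (by $\mathcal P$) if $N=\bigoplus_{e\in\mathcal P}N_e$ with $N_e\le L_e$. For an end $h$ of $e$, let $N_h\le L_h$ be the copy of $N_e$. Put
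$$\partial N=\mathfrak sN+\mathfrak tN=\sum_hN_h,\qquad\chi(N)=\dim\partial N-\dim N.$$
These do not depend on $\mathcal P$. If $N\le N'$, then $|\chi(N')-\chi(N)|\le\dim N'/N$.

**Definition 3.1.** A graded subspace $N$ is

- **folded** if $\partial N\cap L_h=N_h$ for every end $h$;
- **pruned** if $N_h\le\sum_{h'\ne h}N_{h'}$ for every end $h$;
- **faithful** if $N\cap L_i=0$ for every $i\in E$;
- **full** if $N$ projects onto $L_i$ for every $i\in E$.

A **pair** $(N^-,N^+)$ consists of a pruned and full $N^-$, and a folded and faithful $N^+$.

**Lemma 3.2.** Let $N$ be graded.

(a) If $N\le U$ with $U$ folded, then there is a folded $N'$ with $N\le N'\le U$ and $\chi(N')\le\chi(N)$.

(b) If $U\le N$ with $U$ pruned, then there is a pruned $N'$ with $U\le N'\le N$ and $\chi(N')\le\chi(N)$.

*Proof.* (a) A vector of $\partial N\cap L_h$ that is not in $N_h$ lies in $U_h$. Adding it to $N_h$ raises $\dim N$ by $1$, and $\dim\partial N$ by at most $1$. Repeat.

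(b) Let $Y=\sum_{h'\ne h}N_{h'}$, and replace $N_h$ by $N_h\cap Y\ge U_h$. The new subspace $N'$ satisfies $\partial N'\le Y$, and $\partial N/Y\cong N/N'$. So $\chi(N')\le\chi(N)$. Repeat. ∎

### From modules to pairs

**Lemma 3.3.** Use the partition $\mathcal P_0$ and the local system defined by $W$.

(a) Every essential $M\le W$ is finitely generated, and there is a pair with $N^-\le N^+$ and $\chi(N^\pm)=\chi(M)$.

(b) For every pair with $N^-\le N^+$, there is an essential $M\le W$ with $\chi(M)\le\min\chi(N^\pm)$.

The first step in the proof of (a) is a form of [EPS24, Corollary 3.10]. Part (a) also implies the theorem of Ernst-West and Puder that is quoted in [Sho26a].

*Proof.* Every $A$-module $Q$ has the standard free resolution
$$0\to Q^B\otimes_KA\to Q\otimes_KA\to Q\to0,$$
in which $y\otimes a$ in the summand of $x\in B$ maps to $y\otimes xa-yx\otimes a$. For $Q=W$ it has the subcomplex $L_E\otimes A\to L_V\otimes A$. Eliminating generators along $\Gamma$ shows that the cokernel of this subcomplex is also $W$. For graded $N$, let $[N]$ be the cokernel of the injection $N\otimes A\to\partial N\otimes A$. Then $\chi([N])=\chi(N)$, and $[N]$ maps onto $(\partial N)A\le W$.

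(a) Let $N_V=M\cap L_V$ and $N_e^+=\{y\in L_e:\mathfrak sy\in M\}=\{y\in L_e:\mathfrak ty\in M\}$. Then $N^+$ is folded, and it is faithful by (E2). The complex
$$(L_E/N^+)\otimes A\to(L_V/N_V)\otimes A$$
embeds in the standard resolution of $W/M$. In particular it is injective, so the cokernel of $N^+\otimes A\to N_V\otimes A$ embeds in $W$, with image $N_VA$.

By the long exact sequence of that embedding, $M/N_VA$ is the first homology of the quotient complex. So it is a submodule of a free module, and it vanishes by (E1). It follows that $M$ has the free quotient $(N_V/\partial N^+)\otimes A$, which must vanish too. Thus $M\cong[N^+]$.

Now prune $N^+$ by the steps $N\rightsquigarrow N'$ of Lemma 3.2(b), with $U=0$. At each step, the map
$$(N/N')\otimes A\to(\partial N/\partial N')\otimes A$$
becomes an isomorphism after projecting to $(\partial N/Y)\otimes A$. So it is split injective, and $[N']$ embeds in $[N]\cong M$ with a free quotient. By (E1), $[N']=[N]$. We end with a pruned $N^-\le N^+$ such that $[N^-]\cong(\partial N^-)A=M$.

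If $j\in V$ lies in the ends $h$ and $h'$, then $N_h^-$ and $N_{h'}^-$ have the same projection to $L_j$, because $N^-$ is pruned. These projections are therefore the translates of one $w$-invariant subspace $W_0'$, and $M\le W_0'A$. By (E3), $N^-$ is full.

(b) By Lemma 3.2(b), there is a pruned $N$ between $N^-$ and $N^+$ with $\chi(N)\le\min\chi(N^\pm)$. Let $M=(\partial N)A$. The kernel of $[N]\to M$ embeds in $(L_E/N)\otimes A$, so it is free. Hence $\chi(M)\le\chi(N)$. Since $N$ is full, (E3) holds.

A homomorphism $[N]\to A$ is a finitely supported family $(f_g)_{g\in\mathbf F}$ of functionals on $\partial N$ such that $f_{gx}(\mathfrak ty)=f_g(\mathfrak sy)$ whenever $y\in N_e$ and $e$ has label $x$. Suppose it is non-zero, and let $g$ be a longest word in the support. Then $f_g$ vanishes on all the $N_h$ except at most one. As $N$ is pruned, $f_g=0$, a contradiction. This proves (E1).

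A non-zero element of $(L_E/N^+)\otimes A$ is supported on a finite forest in the Cayley tree, with at least two leaves. As $N^+$ is folded, its image in $(L_V/\partial N^+)\otimes A$ is non-zero at each leaf. So $L_V/\partial N^+$ embeds in the cokernel $W/(\partial N^+)A$. Hence $M\cap W_0\le\partial N^+\cap W_0$, which is zero because $N^+$ is folded and faithful. This proves (E2). ∎

### The main inequality

Fix a partition $\mathcal P$, and write $\Sigma=\Sigma_{\mathcal P}$. For a graded subspace $C$ of any local system, let
$$Z(C)=\{z\in L_V: z|_h\in C_h\text{ for every end }h\}.$$
This is a direct sum of subspaces $Z_v\le L_v$, over the vertices $v$ of $\Sigma$. Call $C$ **extendable** if every restriction map $Z(C)\to C_h$ is onto.

For $S\subseteq e$, put $C[S]=C_e\cap L_S$. Call $C$ **$\lambda$-connected** if $C[S]\oplus C[e\setminus S]$ has codimension at least $\lambda$ in $C_e$, for every block $e$ and every $\emptyset\ne S\subsetneq e$.

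**Lemma 3.4.** Let $N$ be graded. Let $N^\perp$ be its annihilator in the dual local system, and let $\sigma N$ be obtained from $N$ by multiplying the $i$-th coordinate by $\sigma_i$.

(a) For both $C=N^\perp$ and $C=\sigma N$, we have $\dim C-\dim Z(C)=\chi(N)$. If $N$ is $\lambda$-connected, then so is $C$.

(b) $N^\perp$ is extendable if and only if $N$ is folded, and it is full if and only if $N$ is faithful.

(c) $\sigma N$ is extendable if and only if $N$ is pruned.

*Proof.* We have $Z(N^\perp)=(\partial N)^\perp$, and its restriction to $h$ is the annihilator of $\partial N\cap L_h$. Also $\dim L_E=\dim L_V$. This gives (b) and the formula for $N^\perp$. Next, $N^\perp[S]$ is the annihilator of the projection of $N_e$ to $L_S$, so
$$\dim N^\perp[S]=d|S|-\dim N_e+\dim N[e\setminus S].$$
Hence the codimensions in the definition of connectedness are the same for $N$ and $N^\perp$. They are clearly the same for $\sigma N$.

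Let $(y_h)$ lie in the kernel of the sum map $\bigoplus_hN_h\to\partial N$. For $j\in V$, let $z_j$ be the $j$-th coordinate of $y_h$, where $h$ is the end through which $w$ enters $j$. For the other end at $j$, this coordinate is $-z_j$. Thus $z|_h=\sigma y_h$ at target ends, and $z|_h=-\sigma y_h$ at source ends. This identifies the kernel with $Z(\sigma N)$. So $\dim Z(\sigma N)=2\dim N-\dim\partial N$, and (c) holds. ∎

A **stacking** is a total order $\prec$ on $V$ such that $\mathfrak s(i)\prec\mathfrak s(i')$ if and only if $\mathfrak t(i)\prec\mathfrak t(i')$, whenever $i,i'$ have the same label. It induces an order on every block, and its reverse is also a stacking. Since $w$ is not a proper power, a stacking exists [LW17].

For a subspace $Y$ of a direct sum indexed by an ordered set, let
$$\operatorname{lead}_i(Y)=\{y_i: y\in Y,\text{ and }y_{i'}=0\text{ for all }i'\prec i\}.$$
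Then $\dim Y=\sum_i\dim\operatorname{lead}_i(Y)$. We write $a_+=\max(a,0)$.

**Proposition 3.5.** Fix a stacking, and assume that no link of $\Sigma$ has a cut vertex. Let $C$ be extendable, full and $\lambda$-connected, where $1\le\lambda\le d$ is an integer. For $i\in e$, put $u_i=\dim\operatorname{lead}_i(C_e)$. Then there is an integer $\tau$ such that
$$\dim C-\dim Z(C)\ge-\lambda\chi(\Sigma)+d-\lambda-\tau,\tag{3.1}$$
and such that, for every block $e$,
$$\lambda\le\sum_{i\in e}\min\{(u_i+\lambda-d)_+,\ u_i-\tau\}.\tag{3.2}$$

*Proof.* Extending scalars, we may assume that $K$ is infinite. For $\phi=(\phi^1,\dots,\phi^\lambda)\in C_e^\lambda$, let $\Phi_i\le L_i$ be spanned by the $i$-th coordinates of the $\phi^k$. Let $C_e^1=C_e\cap\bigoplus_i\Phi_i$, and let $C_e^0$ be the image of $C_e$ in $\bigoplus_iL_i/\Phi_i$.

Since $C$ is full and $\lambda$-connected, the following hold on a dense Zariski open subset of $C_e^\lambda$:

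1. $\dim\Phi_i=\lambda$, and $\dim(\Phi_i\cap\operatorname{lead}_i(C_e))=(u_i+\lambda-d)_+$;
2. the $\phi^k$ are linearly independent modulo $C[S]\oplus C[e\setminus S]$, for every $\emptyset\ne S\subsetneq e$;
3. the numbers $u_i^0=\dim\operatorname{lead}_i(C_e^0)$ do not depend on $\phi$.

Put $\tau=\min_{i\in E}u_i^0$.

Fix a vertex $v$ of $\Sigma$, of degree $r$. As $C$ is extendable, we can choose a tuple in $Z_v^\lambda$ whose restriction to every end at $v$ lies in the corresponding open set. This tuple defines spaces $C_h^1,C_h^0$ for the ends $h$ at $v$, and in the same way spaces $Z_v^1,Z_v^0$. Restriction maps $Z_v^1$ into $C_h^1$, and $Z_v^0$ into $C_h^0$.

*The part of rank $\lambda$.* The link is connected and has no cut vertex. So it has an $st$-numbering [LEC67]: its vertices can be ordered as $h_1,\dots,h_r$ so that each $h_k$ with $1<k<r$ has both an earlier and a later neighbor. Write $h_k=S_k\sqcup S_k'$, where $S_k$ consists of the edges of the link that lead to earlier ends.

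An element of $Z_v^1$ that vanishes on $h_1,\dots,h_{k-1}$ restricts on $h_k$ to an element of $C_{h_k}^1[S_k']$. Hence $\dim Z_v^1\le\sum_k\dim C_{h_k}^1[S_k']$. The reverse order gives the same bound with $S_k$. Adding the two bounds and using property 2, we get
$$\sum_h\dim C_h^1-2\dim Z_v^1\ge\lambda(r-2).\tag{3.3}$$

*The part of rank $d-\lambda$.* Order the elements of $v$ by the stacking. For $j\in v$, let $j^-,j^+\in E$ be the two edges of $\Gamma$ at $j$. We have $\operatorname{lead}_j(Z_v^0)\le\operatorname{lead}_j(C_h^0)$ for both ends $h$ that contain $j$. So $\dim\operatorname{lead}_j(Z_v^0)\le\min(u_{j^-}^0,u_{j^+}^0)$, and
$$\sum_h\dim C_h^0-2\dim Z_v^0\ge\sum_{j\in v}|u_{j^+}^0-u_{j^-}^0|.\tag{3.4}$$

Add (3.3) and (3.4), and sum over $v$. The left side becomes $2\dim C-2\dim Z(C)$. The right side becomes $-2\lambda\chi(\Sigma)$ plus the total variation of $u^0$ around the cycle $\Gamma$. At the lowest edge of a block we have $u_i^0=d-\lambda$, since $C$ is full. So the total variation is at least $2(d-\lambda-\tau)$. This proves (3.1).

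For (3.2), number the edges of $e$ as $1,2,\dots$ in the stacking order. Let $Y_i$ be the intersection of $\Phi_1\oplus\dots\oplus\Phi_i$ with the projection of $C_e$ to the first $i$ coordinates, and let $k_i=\dim Y_i$, with $k_0=0$. Comparing the projections of $C_e$ and $C_e^0$ gives
$$k_i-k_{i-1}=u_i-u_i^0\le u_i-\tau.$$
On the other hand, the kernel of $Y_i\to Y_{i-1}$ is $\Phi_i\cap\operatorname{lead}_i(C_e)$. So $k_i-k_{i-1}\le(u_i+\lambda-d)_+$. Finally, the increments sum to $\dim C_e^1\ge\lambda$. ∎

For a single $C$, the error $\tau$ can be as large as $d-\lambda$. It cannot be large for both members of a pair. We write $N\le_\delta N'$ if $\dim N/(N\cap N')\le\delta$. This relation is transitive, with the errors adding up.

**Proposition 3.6.** Assume that no link of $\Sigma$ has a cut vertex. Let $(N^-,N^+)$ be a pair with $N^-\le_\delta N^+$, both of whose members are $\lambda$-connected, where $1\le\lambda\le d$ is an integer. Then
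$$\max\chi(N^\pm)\ge-\lambda\chi(\Sigma)+d-\lambda-\tau$$
for some integer $\tau\le\lambda+\delta-2\lambda/m$.

*Proof.* By Lemma 3.4, we may apply Proposition 3.5 to $(N^+)^\perp$ with some stacking, and to $\sigma N^-$ with the reverse stacking. Let $u_i$ and $u_i'$ be the two sequences of leading dimensions, and let $\tau$ be the smaller of the two resulting integers. By (3.1), it remains to bound $\tau$.

Let $i\in e$. Suppose that $f\in(N_e^+)^\perp$ vanishes below $i$, and that $y\in N_e^-\cap N^+$ vanishes above $i$. Then $f_i(y_i)=f(y)=0$. Such $f_i$ form a space of dimension $u_i$, and such $y_i$ form a space of dimension at least $u_i'-\delta$. Hence
$$u_i+u_i'\le d+\delta.$$

Both instances of (3.2) hold with our $\tau$. Add them, for one block $e$, and consider the two terms of an edge $i$. If $(u_i+\lambda-d)_+=(u_i'+\lambda-d)_+=0$, their sum is at most $0$. Otherwise, say $u_i+\lambda-d>0$. Then their sum is at most
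$$(u_i+\lambda-d)+(u_i'-\tau)\le\lambda+\delta-\tau.$$
Therefore $2\lambda\le m(\lambda+\delta-\tau)_+$, as required. ∎

### Choosing the partition

Fix an essential $M\le W$, and let $(N_0^-,N_0^+)$ be the pair given by Lemma 3.3(a). An **$\varepsilon$-witness** is a subspace $N\le L_E$ with
$$N_0^-\le_\varepsilon N\le_\varepsilon N_0^+\quad\text{and}\quad\chi(N)\le\chi(M)+\varepsilon.$$
A partition is **$\varepsilon$-admissible** if it grades some $\varepsilon$-witness. The partition $\mathcal P_0$ is $0$-admissible, and admissibility passes to coarser partitions. For Theorem 1.5(a), only $\varepsilon=0$ is needed.

**Lemma 3.7.** If $\mathcal P$ is $\varepsilon$-admissible, then it has a pair $(N^-,N^+)$ of $2m\varepsilon$-witnesses with
$$N_0^-\le N^-\le_{2m\varepsilon}N^+\le N_0^+.$$

*Proof.* Let $U^+=\bigoplus_{e\in\mathcal P}(N_0^+\cap L_e)$. It is faithful, and it is folded for $\mathcal P$ because $\partial U^+\le\partial N_0^+$.

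Let $U^-$ be the direct sum of the projections of $N_0^-$ to the spaces $L_e$. It is full. To see that it is pruned, let $h$ be an end of $\mathcal P$, lying over the end $h_0$ of $\mathcal P_0$. An element of $U_h^-$ has the form $y|_h$ with $y\in(N_0^-)_{h_0}$. Since $N_0^-$ is pruned, $y$ lies in the sum of the $U_{h'}^-$ for the ends $h'$ that do not lie over $h_0$. The difference $y-y|_h$ lies in the sum of the $U_{h'}^-$ for the ends $h'\ne h$ that lie over $h_0$. So $U^-$ is pruned.

Let $N$ be a graded $\varepsilon$-witness. Each of $N\cap U^+$ and $N+U^-$ differs from $N$ in dimension by at most $\varepsilon$ in every block, and so by at most $m\varepsilon$ in total. Using Lemma 3.2, fold $N\cap U^+$ inside $U^+$ to get $N^+$, and prune $N+U^-$ above $U^-$ to get $N^-$. Then $N^-\le_{m\varepsilon}N\le_{m\varepsilon}N^+$ and $\chi(N^\pm)\le\chi(M)+(m+1)\varepsilon$. The claims follow. ∎

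A **splitting** of $\mathcal P$ is a partition obtained by dividing one block into two.

**Lemma 3.8.** Let $\mathcal P$ and $N^\pm$ be as in Lemma 3.7.

(a) If $N^-$ or $N^+$ is not $\lambda$-connected, for an integer $\lambda\ge1$, then $\mathcal P$ has a $(2m\varepsilon+\lambda-1)$-admissible splitting.

(b) If some link has a cut vertex, then $\mathcal P$ has a $6m\varepsilon$-admissible splitting $\mathcal P'$ such that $\Sigma_{\mathcal P'}\to\Sigma_{\mathcal P}$ is $\pi_1$-injective.

*Proof.* (a) Replace the offending space $N_e^\pm$ by $N^\pm[S]\oplus N^\pm[e\setminus S]$.

(b) Put $\delta=2m\varepsilon$, and let the end $h$ of the block $e$ be a cut vertex. We can write $V=S\sqcup S'$ so that $h$ meets both parts, while every other end is contained in one of them. Split $e$ accordingly. Write $y_S$ for the projection of $y\in L_V$ to $L_S$. Let $N'$ be obtained from $N^+$ by replacing $N_h^+$ with $(N_h^+\cap L_S)\oplus(N_h^+\cap L_{S'})$. Since $N^+$ is folded,
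$$y\in N_h^+\ \text{ and }\ y_S\in\partial N^+\quad\Longrightarrow\quad y\in N_h'.\tag{3.5}$$

The space $\partial N'$ is stable under $y\mapsto y_S$. By (3.5), $N_h^+/N_h'$ therefore embeds in $\partial N^+/\partial N'$. Hence $\chi(N')\le\chi(N^+)$.

Every $y\in N_h^-$ lies in $\sum_{h'\ne h}N_{h'}^-$, which is also stable under $y\mapsto y_S$. So $y_S\in\partial N^-$. We have $N^-\le_\delta N^+$ and $\partial N^-\le_{2\delta}\partial N^+$, so (3.5) gives $N^-\le_{3\delta}N'$. Thus $N'$ is a $3\delta$-witness.

Finally, $\Sigma_{\mathcal P}$ is obtained from $\Sigma_{\mathcal P'}$ by gluing the two new edges. First identify their endpoints opposite to $h$, which lie in the same one of $S,S'$. This is $\pi_1$-injective. Their endpoints at $h$ remain distinct, since one lies in $S$ and the other in $S'$. So gluing the two edges is now a fold that is a homotopy equivalence. ∎

**Lemma 3.9.** If $\mathcal P$ is $\varepsilon$-admissible and $(6m)^m\varepsilon<d$, then $-\chi(\Sigma_{\mathcal P})\ge\pi(w)-1$.

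*Proof.* We use Whitehead's lemma for graphs [Wil18, Lemma 2.10]. As our links are connected, it says the following: if $w$ is primitive in $\pi_1(\Sigma_{\mathcal Q})$ for a partition $\mathcal Q$, then $\mathcal Q$ has a block of size one, or some link has a cut vertex. Recall also that a primitive element is primitive in every subgroup that contains it.

Suppose that the lemma fails. Fold $\Sigma_{\mathcal P}$, in the sense of Stallings, to a graph $\Delta$ that immerses in the bouquet. Then $\pi_1(\Delta)\le\mathbf F$ has rank less than $\pi(w)$, so $w$ is primitive in it. The edges of $\Delta$ define a partition $\mathcal Q$ that is coarser than $\mathcal P$, and hence $\varepsilon$-admissible. The map $\Sigma_{\mathcal Q}\to\Delta$ is bijective on edges, so it is $\pi_1$-injective. Thus $w$ is primitive in $\pi_1(\Sigma_{\mathcal Q})$.

As long as there is no block of size one, apply Whitehead's lemma and Lemma 3.8(b). The word stays primitive. After at most $m-1$ steps, we reach a $(6m)^{m-1}\varepsilon$-admissible partition with a block $e=\{i\}$. Its pair from Lemma 3.7 has $N_e^-=L_i$ and $N_e^+=0$. So $d\le2m(6m)^{m-1}\varepsilon$, a contradiction. ∎

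*Proof of Theorem 1.5.* Finite generation is part of Lemma 3.3(a).

(a) Take a $0$-admissible partition with the largest number of blocks, and its pair from Lemma 3.7. By Lemma 3.8, no link has a cut vertex, and both $N^\pm$ are $1$-connected. Apply Proposition 3.6 with $\lambda=1$ and $\delta=0$. The integer $\tau$ is at most $1-2/m$, so $\tau\le0$. With Lemma 3.9, we get
$$\chi(M)\ge\max\chi(N^\pm)\ge-\chi(\Sigma)+d-1\ge d+\pi(w)-2.$$

(b) Put $a=\chi(M)-d$, which is a positive integer by (a). Let $k\le m$ be the largest number such that some partition with $k$ blocks is $(6m^2)^ka$-admissible. Fix such a partition, and put $\varepsilon=(6m^2)^ka$ and $\lambda=3m^2\varepsilon$.

Both $6m\varepsilon$ and $2m\varepsilon+\lambda$ are at most $6m^2\varepsilon$. So, by Lemma 3.8, no link has a cut vertex, and both members of the pair from Lemma 3.7 are $\lambda$-connected.

Suppose that $d>(6m)^m\varepsilon$. Then $\lambda\le d$, and $-\chi(\Sigma)\ge2$ by Lemma 3.9. Proposition 3.6, with $\delta=2m\varepsilon$, gives
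$$d+a+2m\varepsilon\ge\max\chi(N^\pm)\ge d+\lambda-\tau\ge d+4m\varepsilon.$$
This is impossible, since $\varepsilon\ge a$. Hence $d\le(6m)^m(6m^2)^ma\le(4m)^{3m}a$. ∎

## 4 Counting Square-Zero Matrices

In this section $K=\mathbb F_q$, and the partition is $\mathcal P_0$. Linear maps act on the right, and are composed from left to right.

*Proof of Theorem 1.3.* Write $\alpha(x)=(1+TX_x)g_x$ for $x\in B$. For $i\in E$, let $x_i$ be its label, and let $p_i$ be the value at $g=(g_x)$ of the prefix of $w$ that ends at the source of $i$. Then
$$\alpha(w)=\Big(1+T\sum_{i\in E}\sigma_i\,p_iX_{x_i}p_i^{-1}\Big)w(g).$$
Averaging over the $X_x$ shows that $\mathbb E[\xi_{n,d}(\alpha(w))]$ is the expected number of $P\in\mathcal X_{n,d}$ such that
$$Pw(g)=w(g)P\quad\text{and}\quad\sum_{i\in e}\sigma_i\,p_i^{-1}Pp_i=0\ \text{ for every block }e.\tag{4.1}$$

Let $w$ act on $W_0=K^d$ by some $\theta\in\mathrm{GL}_d(K)$, and consider linear maps $\zeta\colon L_V\to K^n$ and $\eta\colon K^n\to L_V$. For a block $e$ with label $x$, their components at the two ends of $e$ give maps $\zeta_{\mathfrak s},\zeta_{\mathfrak t}\colon L_e\to K^n$ and $\eta_{\mathfrak s},\eta_{\mathfrak t}\colon K^n\to L_e$. Let $\zeta_0,\eta_0$ be their components at the base vertex. Call $(\theta,\zeta,\eta)$ a *configuration* for $g$ if

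1. $\zeta_{\mathfrak t}=\zeta_{\mathfrak s}g_x$ and $\eta_{\mathfrak s}=g_x\eta_{\mathfrak t}$, for every block;
2. $\eta_{\mathfrak s}\sigma\zeta_{\mathfrak s}=0$, for every block;
3. $\zeta_0$ is injective, $\eta_0$ is onto, and $\zeta_0\eta_0=0$.

For a configuration, the matrix $P=\eta_0\zeta_0$ lies in $\mathcal X_{n,d}$ and satisfies (4.1). Conversely, each such $P$ has $|\mathrm{GL}_d(K)|$ factorizations through $K^d$. Each of them determines $\theta$, and then extends uniquely to a configuration by condition 1. So it suffices to estimate the expected number of configurations.

*Upper bound.* A configuration defines graded subspaces by
$$N_e^+=\ker\zeta_{\mathfrak s}=\ker\zeta_{\mathfrak t},\qquad C_e=\operatorname{im}\eta_{\mathfrak s}=\operatorname{im}\eta_{\mathfrak t},\qquad N^-=\sigma C.$$
We have $\partial N^+\le\ker\zeta$, so $N^+$ is folded. We have $\operatorname{im}\eta\le Z(C)$, so $C$ is extendable, and $N^-$ is pruned by Lemma 3.4. By conditions 2 and 3, $(N^-,N^+)$ is a pair with $N^-\le N^+$.

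Fix $\theta$ and this pair. The number of choices for them does not depend on $n$. The number of possible $(\zeta,\eta)$ is at most
$$q^{\,n(\dim L_V/\partial N^++\dim Z(C))}.\tag{4.2}$$
Put $a_e=\dim L_e/N_e^+$ and $c_e=\dim C_e$. For given $(\zeta,\eta)$, condition 1 on $g_x$ is either inconsistent, or defines an affine subspace of $M_n(K)$ of codimension $n(a_e+c_e)-a_ec_e$. So it has probability $O(q^{-n(a_e+c_e)})$.

By Lemma 3.4(a), the pair contributes $O(q^{-n(\chi(N^+)+\chi(N^-))})$. By Lemma 3.3(b), both $\chi(N^\pm)$ are at least $d\cdot s\pi_{K,d}(w)$.

*Lower bound.* Essential submodules of degree $d$ exist: take a direct sum of $d$ copies of an essential submodule of degree one. Choose $\theta$ and an essential $M$ with $\chi(M)=d\cdot s\pi_{K,d}(w)$. Let $(N^-,N^+)$ be its pair from Lemma 3.3(a), and let $C=\sigma N^-$.

Among the maps counted in (4.2), consider those with $\ker\zeta=\partial N^+$, $\operatorname{im}\eta=Z(C)$ and $\zeta\eta=0$. Their proportion is bounded below as $n\to\infty$. For such maps, the kernels at both ends of $e$ equal $N_e^+$, the images equal $C_e$, and conditions 2 and 3 hold.

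The group $\mathrm{GL}_n(K)$ acts transitively on the set of pairs of an injection $K^{a_e}\to K^n$ and a surjection $K^n\to K^{c_e}$ with zero composition. This set has at most $q^{n(a_e+c_e)}$ elements. So condition 1 for $g_x$ holds with probability at least $q^{-n(a_e+c_e)}$.

The expected number of configurations is therefore at least a constant times $q^{-2n\chi(M)}$. Since $\xi_{n,d}(1)=\Theta(q^{2dn})$, the theorem follows. ∎

## Glossary of notation

| Symbol | Meaning |
|---|---|
| $w$, $m$, $\omega$ | a non-power word, its length, and $w-1$ |
| $A$, $R$ | the group algebras of $\mathbf F$ and of $\mathbf F/\langle\langle w\rangle\rangle$ |
| $W_0$, $W$ | a $d$-dimensional $K[\langle w\rangle]$-module, and the $A$-module it induces |
| $V$, $E$ | the vertices and the edges of the cycle $\Gamma$ reading $w$ |
| $\mathcal P$, $e$, $h$ | a partition of $E$, a block, and an end of a block |
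| $\Sigma_{\mathcal P}$ | the quotient of $\Gamma$ defined by $\mathcal P$ |
| $(N^-,N^+)$ | a pair (Definition 3.1) |
| $N\le_\delta N'$ | $\dim N/(N\cap N')\le\delta$ |
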